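# Dimension determines the small-scale morphology of particle and bubble clusters in turbulent flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that heavy particles in turbulence gather on walls and bubbles on filaments. We prove a quantitative small-scale form of this picture for smooth, statistically stationary flows and arbitrary density ratio and Stokes number. Each particle is decorated with a Gaussian, and the Minkowski functionals of the excursion sets are integrated over the threshold and averaged over small scales. Suppose that the Kaplan–Yorke dimension $D$ equals the information dimension and that the second and third Lyapunov exponents differ. For $2\le D<3$, both curvature functionals then vanish, even in absolute value: the clusters are walls. For $1\le D<2$, the Gaussian curvature vanishes and the normalized mean curvature lies between $2-D$ and $\sqrt{\pi(2-D)/2}$: the clusters are filaments, lying side by side in a common plane. If the two dimensions differ, the bounds hold with an error controlled by a power of their difference. Above a sampling threshold, the results do not depend on the number of particles.

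## 1. Introduction

Particles that are heavier or lighter than the surrounding fluid slip across the fluid trajectories and form clusters, even in turbulence that favours no place and no direction. This matters for rain initiation (Falkovich, Fouxon & Stepanov 2002) and for many other dispersed flows; see Bec, Gustavsson & Mehlig (2024) for a review.

Calzavarini *et al.* (2008) computed the Kaplan–Yorke dimension $D$ of the clusters and found values down to about 2.6 for heavy particles and 1.4 for bubbles. For selected parameters they measured the Minkowski functionals of balls drawn around the particles (Mecke, Buchert & Wagner 1994). They inferred walls in the first case and filaments in the second, and they separated distributions of equal $D$. Their functionals depend on the number of particles, and they left open how to obtain scaling information beyond the volume from decorated points.

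On the theoretical side, the idea that an attractor is smooth in some directions and Cantor-like in another is old (Farmer, Ott & Yorke 1983). Its closest rigorous form is due to Ledrappier & Young (1985, 1988), who studied partial dimensions along invariant foliations and proved the Kaplan–Yorke formula for independent, non-degenerate random diffeomorphisms. Barreira, Pesin & Schmeling (1999) established an asymptotic product structure for hyperbolic measures. Magnified pictures of product form are known for certain planar self-affine fractals (Kempton 2015; Käenmäki, Koivusalo & Rossi 2015), and Pokorný & Winter (2013) related curvature scaling to local flatness of self-similar sets. To our knowledge, no earlier result bounds the Minkowski functionals of a particle distribution in terms of its Lyapunov exponents. Theorem 3 below does so.

We consider point particles obeying (Maxey & Riley 1983)

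$$
\frac{dx}{dt}=v,\qquad \frac{dv}{dt}=\beta\frac{Du}{Dt}-\frac{v-u}{\tau_p}
\tag{1.1}
$$

in a periodic box of unit side. Heavy particles have $\beta=0$ and bubbles $\beta=3$. The Stokes number $St$ is $\tau_p$ in units of the Kolmogorov time. We make two standing assumptions.

* The flow is statistically stationary. The field $u/\tau_p+\beta Du/Dt$ and its first two spatial derivatives are continuous and bounded, uniformly over realizations.
* The particles are in a steady state. Each realization carries a probability distribution of $(x,v)$ that is transported by (1.1) and is jointly stationary with the flow. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_6$ are almost surely constant, as in any ergodic state.

No isotropy, Gaussian statistics or short correlation time is required. We write $\langle\cdot\rangle$ for the average over realizations and $\mathbb E$ for the expectation in a fixed realization. The letter $C$ denotes absolute constants.

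Particle velocities are bounded. By Gronwall's inequality there is $b\ge1$ such that the phase-space map $f$ over $n\ge1$ time units satisfies

$$
\|\nabla f\|,\ \|(\nabla f)^{-1}\|,\ \|\nabla\nabla f\|\le e^{bn}.
\tag{1.2}
$$

Let $s_1\ge\dots\ge s_6$ be the singular values of $\nabla f$. Then $|\lambda_i|\le b$, and $n^{-1}\log s_i\to\lambda_i$ in mean. Taylor's formula and (1.2) give a fact that we use repeatedly:

> **(B)** On a cube of side $\ell\le e^{-3bn}$, each $s_i$ varies by at most a factor $C$. The image of the cube under $f$ lies in a rectangular box with sides $C\ell s_i$.

Sides of grid cubes are tacitly rounded to reciprocals of integers, which affects only constants.

## 2. Dimension and local structure of particle and bubble clusters

What does a dimension reveal about the arrangement of neighbouring particles? Let $K$ be the largest integer with $\lambda_1+\dots+\lambda_K\ge0$, so that $\lambda_{K+1}<0$ and

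$$
D=K+\frac{\lambda_1+\dots+\lambda_K}{|\lambda_{K+1}|}.
$$

**Throughout, we assume $1\le D<3$ and $\lambda_2>\lambda_3$.** Define the gap

$$
\Lambda=\lambda_2-\lambda_3\quad(K=2),\qquad
\Lambda=\min(\lambda_1-\lambda_2,\ \lambda_2-\lambda_3)\quad(K=1).
$$

It is positive, since $\lambda_1\ge0>\lambda_2$ when $K=1$.

Let $H(r)$ be the entropy of the particle *positions* on a grid of side $r$. The information dimension and its deficit are

$$
D_1=\liminf_{r\to0}\frac{\langle H(r)\rangle}{\log(1/r)},\qquad \delta=D-D_1 .
$$

Using $D$ as the dimension of the spatial clusters, as is customary (Bec 2005; Bec *et al.* 2024), amounts to assuming $\delta=0$. We leave $\delta$ free.

We need the following form of the classical upper bound of Douady & Oesterlé (1980) and Ledrappier (1981).

**Lemma 1.** *For every $\gamma>D$, there are unions of at most $r^{-\gamma}$ phase-space cubes of side $r$ whose mean mass tends to one as $r\to0$. The mean phase-space entropy at resolution $r$ is at most $(D+o(1))\log(1/r)$. In particular, $\delta\ge0$.*

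*Proof.* Put $\sigma=|\lambda_{K+1}|$, fix $n$, and set $r_j=e^{-3bn-jn\sigma}$. Follow a particle from time $-kn$ to time $0$. Record the cube $Q_j$ of side $r_j$ that contains it at time $-(k-j)n$. By (B), once $Q_j$ is known there are at most

$$
N_j=C\prod_i\max(1,s_ie^{n\sigma})
$$

possibilities for $Q_{j+1}$, with $s_i$ evaluated at the centre of $Q_j$.

The sum of $(N_0\cdots N_{k-1})^{-1}$ over all itineraries is therefore at most the number $M$ of initial cubes. So, for $\eta>0$, at most $Me^{kn(D\sigma+\eta)}$ itineraries satisfy $\sum_j\log N_j\le kn(D\sigma+\eta)$.

As $n\to\infty$, $n^{-1}\log N_j$ converges in mean to $\sum_i(\lambda_i+\sigma)_+=D\sigma$. By stationarity the convergence is uniform in $j$ and $k$. By Markov's inequality, the other itineraries have mean mass below $\eta$ for large $n$, whatever $k$ is.

Thus mean mass $1-\eta$ is covered by $O(r_k^{-D-\eta/\sigma})$ cubes of side $r_k$. Intermediate radii cost a factor depending only on $n$. Since $\eta$ is arbitrary, the first claim follows. The uncovered mass lies in $O(r^{-6})$ cubes and contributes $o(\log(1/r))$ to the mean entropy. ∎

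### 2.1. Gaussian smoothing

Let $X$ be the position of a randomly drawn particle and $Z$ an independent standard Gaussian vector. For $r=e^{-t}\le1$, let $Y=X+rZ$ modulo the box. Its density $\rho$ is the particle distribution smoothed at scale $r$. Define

$$
g=r\nabla\log\rho(Y),\qquad S=r^2\nabla\nabla\log\rho(Y),\qquad J=\mathbb E|g|^2 .
$$

Differentiating the Gaussian kernel gives

$$
g=-\mathbb E[Z\mid Y],\qquad S=\operatorname{Cov}(Z\mid Y)-\mathbb 1 .
\tag{2.1}
$$

More generally, $r^k\nabla^k\rho/\rho$ at $Y$ is a conditional expectation of Hermite polynomials in $Z$. Hence, for each $k\ge1$, every moment of $r^k\nabla^k\log\rho(Y)$ is bounded by an absolute constant.

A *label* is a finite-valued variable $c$ attached to the particle, with $(X,c)$ independent of $Z$. Put $g_c=-\mathbb E[Z\mid Y,c]$. With $h$ denoting differential entropy, set $I(t)=h(Y)+3t$ and $I_c(t)=h(Y\mid c)+3t$. De Bruijn's identity (Stam 1959; Guo, Shamai & Verdú 2005) gives

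$$
I'=3-J,\qquad I_c'=\mathbb E|Z+g_c|^2,\qquad (I-I_c)'=\mathbb E|g_c-g|^2 .
\tag{2.2}
$$

Here $I-I_c=H(c)-H(c\mid Y)$ is a mutual information, lying between $0$ and the label entropy $H(c)$. The values $I(0)$ and $I_c(0)$ are bounded. Also $I(t)=H(e^{-t})+O(1)$, because $Y$ and the grid cube containing $X$ determine each other to within $O(r)$, with Gaussian tails (compare Wu & Verdú 2011).

For a quantity $A$ depending on the scale, let $\overline A$ denote any limit point of

$$
\frac1T\int_0^T\langle A(r=e^{-t})\rangle\,dt\qquad(T\to\infty).
$$

Our inequalities hold for all such limit points. By (2.2) and Lemma 1,

$$
3-D\le\overline J\le3-D+\delta .
\tag{2.3}
$$

### 2.2. Local structure

For $K=2$, equip a label with orthonormal vectors $e_1(c),e_2(c)$. For $K=1$, equip it with unit vectors $e_1(c),e_3(c)$. Its *defect* is

$$
\varepsilon=\mathbb E|g_c-g|^2+\mathbb E(e_1\cdot g)^2+
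\begin{cases}
\mathbb E(e_2\cdot g)^2,&K=2,\\
\mathbb E\big(e_3\cdot(Z+g)\big)^2,&K=1.
\end{cases}
\tag{2.4}
$$

Each term has a simple meaning when it is small.

* The first says that, locally, particles with a given label are arranged like all the others.
* A term $\mathbb E(e\cdot g)^2$ says that the distribution is uniform along $e$.
* The term with $e_3$ says that the displacement along $e_3$ can be recovered from $Y$. The nearby particles then lie in one plane normal to $e_3$.

**Proposition 2.** *For every $\eta>0$, labels can be chosen for each realization and scale so that $\overline\varepsilon\le Cb\delta/\Lambda+\eta$.*

The proof examines near-equality in Lemma 1. Reading local structure from entropy averaged over scales is an idea of Hochman & Shmerkin (2012) and Hochman (2015).

*Proof.* **Step 1: boxes.** Label each particle by the phase-space cube $Q$ of side $e^{-3bn}$ that contained it at time $-n$. Let $e_i(Q)$, $i=1,2,3$, be the left singular vectors of the position part of $\nabla f$ at the centre of $Q$. Projection does not increase singular values. As in (B), the present positions of these particles therefore lie in a box with axes $e_i(Q)$ and sides $l_i=Ce^{-3bn}s_i$. Put

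$$
t_i=(3b-\lambda_i)n\in[2bn,4bn],\qquad t_*=t_{K+1}.
$$

The mean of $|\log(1/l_i)-t_i|$ is $o(n)$. Define

$$
a_i(t)=\big\langle\mathbb E\big(e_i\cdot(Z+g_Q)\big)^2\big\rangle
=1-\big\langle\mathbb E(e_i\cdot g_Q)^2\big\rangle .
$$

This is the least mean-square error in estimating $e_i\cdot Z$ from $Y$ and $Q$.

One possible estimate is $e_i\cdot(Y-x_Q)/r$, where $x_Q$ is the centre of the box and the nearest periodic image is used. For large $n$ its error is at most $l_i/r$ when $r|Z|<1/4$, and at most $C|Z|$ otherwise. Given $Q$, the least error is thus at most $\min\{1,C(l_i^2/r^2+r^2)\}$. Consequently

$$
\int_0^{t_i}a_i\,dt=o(n).
\tag{2.5}
$$

**Step 2: entropy balance.** By (2.2), with $Y$ taken at $t_*$,

$$
\langle I(t_*)\rangle=\langle H(Q)\rangle-\langle H(Q\mid Y)\rangle+\sum_{i=1}^3\int_0^{t_*}a_i\,dt+O(1).
$$

The left side is at least $(D-\delta)t_*-o(n)$. Lemma 1 and stationarity give $\langle H(Q)\rangle\le3bnD+o(n)$. The definition of $D$ gives

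$$
3bnD+\sum_{i\le K}(t_*-t_i)=Dt_* .
$$

Together with (2.5), these facts imply

$$
\langle H(Q\mid Y)\rangle+\sum_{i\le K}\int_{t_i}^{t_*}\big\langle\mathbb E(e_i\cdot g_Q)^2\big\rangle dt\le\delta t_*+o(n).
\tag{2.6}
$$

By (2.2), the first term of (2.6) bounds $\int_{t_*}^\infty\langle\mathbb E|g_Q-g|^2\rangle dt$. The variable $Z+g_Q$ is orthogonal to all functions of $(Y,Q)$. For $K=1$, where $t_*=t_2$, we therefore also have

$$
\int_{t_2}^{t_3}\big\langle\mathbb E\big(e_3\cdot(Z+g)\big)^2\big\rangle dt
\le\int_{t_2}^{t_3}\big(a_3+\langle\mathbb E|g_Q-g|^2\rangle\big)dt
\le\delta t_2+o(n).
\tag{2.7}
$$

**Step 3: windows of scales.** Put $\theta=\Lambda/(8b)$. Then $t_3/t_2\ge1+2\theta$, and for $K=1$ also $t_2/t_1\ge1+2\theta$. Consider $W=[T,(1+\theta)T]$ with $T$ large.

Take the largest $n$ with $t_K\le T$. Then $W\subset[t_K,t_*]$ and $t_*\le2T$. For $K=1$, also take the largest $n'$ with $t_2(n')\le T$, so that $W\subset[t_2(n'),t_3(n')]$. Call the corresponding cubes $Q$ and $Q'$. Over $W$, the integrands of (2.6) for $Q$, and that of (2.7) for $Q'$, have averages at most $2\delta/\theta+o(1)$.

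Round the frame of $Q$ to a fixed finite $\eta$-net of orthonormal frames, and call the result $c_0$. For $K=2$, let $c=c_0$. For $K=1$, let $c$ consist of $c_0$ and the rounded frame of $Q'$; take $e_1$ from the former and $e_3$ from the latter.

The number of values of $c$ depends only on $\eta$. By (2.2), the average of $\langle\mathbb E|g_c-g|^2\rangle$ over $W$ is then $O(1/T)$. Since

$$
g_{c_0}=\mathbb E[g_Q\mid Y,c_0]=\mathbb E[g_c\mid Y,c_0],
$$

Jensen's inequality gives, for $i\le K$,

$$
\mathbb E\big(e_i(c)\cdot g\big)^2\le C\Big(\mathbb E\big(e_i(Q)\cdot g_Q\big)^2+\eta^2+\mathbb E|g_c-g|^2\Big).
$$

Rounding in (2.7) costs a factor 2 and a term $C\eta^2$. The average of $\langle\varepsilon\rangle$ over $W$ is therefore at most $C(\delta/\theta+\eta^2)+o(1)$. Tile the $t$-axis with consecutive windows and rename $\eta$. ∎

## 3. Morphology of particle and bubble clusters

We characterize the clusters through the excursion sets $\mathcal A_{r,q}=\{\rho>q\}$, as is common in cosmology (Schmalzing & Buchert 1997). For an isolated particle these sets are balls. Following the normalization of Calzavarini *et al.*, $V_0$ is the volume and

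$$
V_1=\frac16\int dA,\qquad V_2=\frac1{6\pi}\int(\kappa_1+\kappa_2)\,dA,\qquad V_3=\frac1{4\pi}\int\kappa_1\kappa_2\,dA .
$$

Here $\kappa_1,\kappa_2$ are the principal curvatures of the boundary, and $V_3$ is the Euler characteristic.

We remove the threshold by integrating over it (compare Baryshnikov, Ghrist & Wright 2013):

$$
w_j(r)=r^j\int_0^\infty V_j(\mathcal A_{r,q})\,dq .
\tag{3.1}
$$

These numbers are dimensionless, and $w_0=1$. Define $w_2^{\rm abs}$ and $w_3^{\rm abs}$ in the same way, using $|\kappa_1|+|\kappa_2|$ and $|\kappa_1\kappa_2|$. They allow no cancellation between convex and concave parts.

**Theorem 3.** *Under the assumptions of §§1 and 2, there are absolute constants $C,\alpha>0$ such that the following holds with $\mathcal E=C(b\delta/\Lambda)^\alpha$.*

*(i) Walls. If $2\le D<3$, then*

$$
\overline{w_2^{\rm abs}}\le\mathcal E,\qquad \overline{w_3^{\rm abs}}\le\mathcal E,\qquad
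\sqrt{\tfrac2\pi}\,(3-D)-\mathcal E\le6\,\overline{w_1}\le\sqrt{3-D}+\mathcal E .
$$

*(ii) Filaments. If $1\le D<2$, then*

$$
\overline{w_3^{\rm abs}}\le\mathcal E,\qquad
2-D-\mathcal E\le6\pi\,\overline{w_2}\le\sqrt{\tfrac\pi2(2-D)}+\mathcal E,
$$

*and $\sqrt{2/\pi}-\mathcal E\le6\,\overline{w_1}\le\sqrt{3-D}+\mathcal E$.*

*(iii) Finite samples. Let $\gamma>D$, and compute $\rho$ from $N\ge r^{-\gamma}$ particles drawn independently from the distribution. The mean absolute change in each functional tends to zero as $r\to0$. Hence (i) and (ii) also hold for the samples.*

For $\delta=0$ the error vanishes. In the scale average, $\int V_j\,dq$ is then of order $r^{-j}$ for $j\le3-K$ and of smaller order for $j>3-K$.

### 3.1. Curvature estimates

Fix a realization and a scale, and measure lengths in units of $r$. Let $S_T$ be the restriction of the quadratic form $S$ to the plane normal to $\hat g=g/|g|$. The principal curvatures of a regular level surface are the eigenvalues of $-S_T/|g|$. The co-area formula gives

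$$
6w_1=\mathbb E|g|,\qquad 6\pi w_2=-\mathbb E\operatorname{tr}S_T,\qquad 4\pi w_3=\mathbb E\frac{\det S_T}{|g|}.
\tag{3.2}
$$

Analogous formulas hold for the absolute versions. The integrands are set to zero where $g=0$. We first control the region where $g$ is nearly zero. The polynomial approximation used for this is in the manner of Yomdin (1983).

**Lemma 4.** *For every particle distribution and $0<s\le1$,*

$$
\mathbb E\big[|S|^2;\,|g|\le s\big]\le Cs,\qquad
\mathbb E\Big[\frac{|\det S_T|}{|g|};\,0<|g|\le s\Big]\le Cs^{1/3}.
$$

*In particular, all the functionals in Theorem 3 are bounded by absolute constants.*

*Proof.* Let $\psi$ be the Cartesian component $g_i$ clipped to $[-2s,2s]$. Integration by parts against $\rho$ and the moment bounds give

$$
\mathbb E\big[|\nabla g_i|^2;\,|g_i|<2s\big]=-\mathbb E\big[\psi\,(\Delta g_i+g\cdot\nabla g_i)\big]\le Cs .
$$

Summing over $i$ proves the first estimate.

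For the second, tile the box with cubes $R$ of side between $1/2$ and $1$. Let $m_R$ be the largest supremum on $R$ of $|\nabla^k\rho|$, $0\le k\le6$. Since $\rho$ is an average of Gaussians, $\sum_Rm_R\le C$. Put $G=\nabla\rho/m_R$, and let $\mathcal M(G)$ be any $2\times2$ minor of $\nabla G$. We claim that

$$
\int_{R\cap\{|G|\le s\}}|\mathcal M(G)|\,dy\le Cs^{4/3}.
\tag{3.3}
$$

Subdivide $R$ into cubes of side $\ell\asymp s^{1/3}$. On each, let $P$ be the Taylor polynomial of $G$ of degree four. Then $|G-P|\le C\ell^5\le Cs$ and $|\mathcal M(G)-\mathcal M(P)|\le C\ell^4$.

On a coordinate plane, $\mathcal M(P)$ is the Jacobian of a polynomial map of the plane. By Bézout's theorem, each regular value of this map has at most 16 preimages. The area formula bounds the planar integral of $|\mathcal M(P)|$ over $\{|P|\le Cs\}$ by $Cs^2$. Integrating over the third coordinate and summing over the small cubes gives $C(s^2\ell^{-2}+\ell^4)$. This proves (3.3).

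Finally, $|g|\le s$ implies $|G|\le s$, and

$$
\rho\,\frac{|\det S_T|}{|g|}=m_R\frac{|\det(\nabla G)_T|}{|G|}.
$$

The last determinant is bounded by a constant times the sum of the absolute minors. Apply (3.3) on the shells $2^{-k-1}s<|G|\le2^{-k}s$, and sum over $k$ and $R$. ∎

Now take a label with defect $\varepsilon$. We may suppose $\varepsilon\le1$, since otherwise the bounds below follow from Lemma 4. Call a number or random variable *small* if its mean absolute value is at most $C\varepsilon^\alpha$, for absolute $C,\alpha>0$ that may change from line to line. Write $\approx$ for equality up to a small term. By Hölder's inequality, a small variable with bounded moments remains small when multiplied by another variable with bounded moments.

Gaussian integration by parts at fixed $(X,c)$ gives

$$
\mathbb E|\nabla_ZF|^2=\mathbb E\big[F\,(Z\cdot\nabla_ZF-\Delta_ZF)\big].
$$

Apply this to $F=e_i\cdot g$ and to $F=e_3\cdot(Z+g)$. It shows that

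$$
e_i\cdot g\approx0,\quad Se_i\approx0\quad(i\le K);\qquad
e_3\cdot(Z+g)\approx0,\quad(\mathbb 1+S)e_3\approx0\quad(K=1).
\tag{3.4}
$$

For $K=1$, the product $e_1\cdot e_3=e_1\cdot(\mathbb 1+S)e_3-e_3\cdot Se_1$ is small. We may therefore move $e_3$ to a nearest unit vector normal to $e_1$ without affecting (3.4). In both cases we complete the vectors to an orthonormal frame. From now on, components refer to this frame.

If $\Phi$ depends only on $(Y,c)$ and has bounded moments, then

$$
\mathbb E[Z_i\Phi]=-\mathbb E[(g_c)_i\Phi]\approx-\mathbb E[g_i\Phi].
\tag{3.5}
$$

**A bound on the slope.** Let $m(p)=e^{p^2/2}\int_p^\infty e^{-z^2/2}dz$. As in Stein's method, introduce the odd function $\Psi$ given by

$$
\Psi(p)=p-\sqrt{\pi/2}+m(p)\qquad(p\ge0).
$$

Since $m(0)=\sqrt{\pi/2}$ and $m'=pm-1$, we have

$$
\Psi'(p)=|p|\,m(|p|)\in[0,1],\qquad p\Psi-\Psi'=p^2-\sqrt{\pi/2}\,|p| .
$$

Integration by parts and (3.5) give $\mathbb E[g_i\Psi(g_i)]\approx-\mathbb E[\Psi'(g_i)S_{ii}]$. Hence

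$$
\sqrt{\pi/2}\;\mathbb E|g_i|-\mathbb Eg_i^2\approx\mathbb E\big[\Psi'(g_i)(1+S_{ii})\big]\ge0,
\tag{3.6}
$$

where the sign follows from (2.1).

**The Gaussian curvature.** Let $e'=e_1-\hat g_1\hat g$ be the tangential part of $e_1$. Then $|\det S_T|\,|e'|\le|S|\,|Se'|$ and $1\le|e'|+|\hat g_1|$, so

$$
|\det S_T|\le|S|\,|Se_1|+2|S|^2\frac{|g_1|}{|g|}.
$$

Use this for $|g|>s$ and Lemma 4 for $|g|\le s$. By (3.4),

$$
w_3^{\rm abs}\le Cs^{1/3}+Cs^{-2}\varepsilon^\alpha .
$$

Choosing $s=\varepsilon^{\alpha/3}$ shows that $w_3^{\rm abs}$ is small, for both values of $K$.

### 3.2. Walls

Let $K=2$. By (3.4) and the symmetry of $S$, we have $S\approx S_{33}\,e_3\otimes e_3$. Up to a small term, the absolute eigenvalues of $S_T$ therefore sum to at most

$$
|S|\,\frac{g_1^2+g_2^2}{|g|^2}.
$$

Splitting again at $|g|=s$ shows that $w_2^{\rm abs}$ is small.

Moreover, $6w_1\approx\mathbb E|g_3|$ and $J\approx\mathbb Eg_3^2$. By (3.6) and the Cauchy–Schwarz inequality,

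$$
\sqrt{2/\pi}\;J-C\varepsilon^\alpha\le6w_1\le\sqrt J .
\tag{3.7}
$$

### 3.3. Filaments

Let $K=1$. Now (3.4) reads

$$
g\approx(0,g_2,-Z_3),\qquad S\approx\operatorname{diag}(0,S_{22},-1).
$$

The unit vectors along $g$ and along $(0,g_2,-Z_3)$ differ by at most $2(|g_1|+|g_3+Z_3|)/|Z_3|$, and by at most 2. Since $|Z_3|<s$ has probability at most $s$, their difference is small. From $\operatorname{tr}S_T=\operatorname{tr}S-\hat g\cdot S\hat g$ we obtain

$$
6\pi w_2\approx\mathbb E\,\frac{g_2^2-S_{22}Z_3^2}{g_2^2+Z_3^2}.
\tag{3.8}
$$

The function $\Phi(p,z)=z\arctan(p/z)$ is Lipschitz and even in $z$, so $\Phi(g_2,Z_3)\approx\Phi(g_2,g_3)$. Integrating by parts in $Z_2$ and using (3.5), we find

$$
\mathbb E\,\frac{S_{22}Z_3^2}{g_2^2+Z_3^2}=\mathbb E[Z_2\Phi(g_2,Z_3)]\approx-\mathbb E[g_2\Phi(g_2,Z_3)].
$$

Thus $6\pi w_2\approx\mathbb E\,k(g_2,Z_3)$, where

$$
k(p,z)=\frac{p^2}{p^2+z^2}+|pz|\arctan\frac{|p|}{|z|}.
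$$

Let $\tilde g$ be the average of $g_2$ over $Z_3$, with $X,c,Z_1,Z_2$ fixed. The Gaussian Poincaré inequality gives $\mathbb E(g_2-\tilde g)^2\le\mathbb ES_{23}^2$, which is small. As a function of $p$, the first term of $k$ is bounded and has Lipschitz constant at most $C/|z|$. The second has Lipschitz constant at most $C|z|$. We may therefore replace $g_2$ by $\tilde g$, which is independent of $Z_3$.

For fixed $p$, one more integration by parts yields

$$
\mathbb E\,\frac{p^2}{p^2+Z_3^2}=\mathbb E\Big[|pZ_3|\arctan\frac{|Z_3|}{|p|}\Big].
$$

The two arctangents add up to $\pi/2$, so $\mathbb E\,k(p,Z_3)=\sqrt{\pi/2}\,|p|$. We arrive at

$$
6\pi w_2\approx\sqrt{\pi/2}\;\mathbb E|g_2|,\qquad \mathbb Eg_2^2\approx J-1 .
\tag{3.9}
$$

By (3.6) and the Cauchy–Schwarz inequality,

$$
J-1-C\varepsilon^\alpha\le6\pi w_2\le\sqrt{\tfrac\pi2\,(J-1+C\varepsilon^\alpha)}+C\varepsilon^\alpha .
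\tag{3.10}
$$

Also $\sqrt J\ge6w_1\ge\mathbb E|g_3|\approx\sqrt{2/\pi}$.

*Proof of Theorem 3(i) and (ii).* Choose the labels of Proposition 2. Average the curvature bounds, (3.7), (3.10) and the last bound on $w_1$ over realizations and scales. Apply Jensen's inequality to the concave powers, insert (2.3), and let $\eta\to0$. Since $\Lambda\le2b$, the terms in $\delta$ from (2.3) are absorbed in $\mathcal E$. If $b\delta/\Lambda\ge1$, the claims already follow from Lemma 4. ∎

### 3.4. Dependence on the number of particles

*Proof of Theorem 3(iii).* Choose $D<\gamma'<\gamma$. By Lemma 1, all but a vanishing mean mass lies in at most $r^{-\gamma'}$ spatial cubes of side $r$. Let $\rho_N$ be the smoothed empirical density, again in units of $r$.

Fix $k\le2$ and a cube $R$ of mass $p_R$, and let $\varphi$ be the periodic Gaussian kernel. The contribution of $R$ to $\nabla^k(\rho_N-\rho)(y)$ has mean zero and standard deviation at most

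$$
(p_R/N)^{1/2}\sup_{x\in R}|\nabla^k\varphi(y-x)|.
$$

Integrate over $y$ and sum over the cubes, using the Cauchy–Schwarz inequality. The remaining particles contribute at most $C$ times their mass. Hence

$$
\big\langle\mathbb E\|\nabla^k(\rho_N-\rho)\|_{L^1}\big\rangle\le C(r^{-\gamma'}/N)^{1/2}+o(1)\to0 .
\tag{3.11}
$$

Multiply each integrand in (3.2), or its absolute version, by a smooth cut-off in $(g,S)$. Let the cut-off have compact support away from $g=0$, and equal one where $s\le|g|\le1/s$ and $|S|\le1/s$. By Lemma 4 and the moment bounds, the resulting error tends to zero with $s$, uniformly over all distributions, including empirical ones.

After multiplication by $\rho$, the truncated integrand is homogeneous of degree one and globally Lipschitz in $(\rho,\nabla\rho,\nabla\nabla\rho)$. By (3.11) its integral changes by $o(1)$ in mean. Let $r\to0$ and then $s\to0$. ∎

### 3.5. Distributions of equal dimension

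Suppose that $\delta=0$ and $\lambda_2>\lambda_3$. The dimensions reported by Calzavarini *et al.* then give the following predictions, with bounds rounded outwards.

| Particles | $D$ | Type | Leading amplitude |
|---|---|---|---|
| heavy, strongest clustering | 2.6 | walls | $0.31\le6\overline{w_1}\le0.64$ |
| bubbles, $St=0.103$ | 2.55 | walls | $0.35\le6\overline{w_1}\le0.68$ |
| bubbles, $St=0.4$ and $1.75$ | 1.65 | filaments | $0.35\le6\pi\overline{w_2}\le0.75$ |
| bubbles, strongest clustering | 1.4 | filaments | $0.60\le6\pi\overline{w_2}\le0.98$ |

The type is fixed by $D$, whatever the density ratio. In particular, weakly clustered bubbles form walls at small scales. The different curvature and topology curves measured for the first two rows are compatible with this, since those measurements concern finite radii.

Distributions of equal $D$ can still differ in their leading amplitude. The following geometric examples show this, and also show that the lower bounds on the leading amplitudes are sharp for structures of zero defect. We do not claim that these examples solve (1.1).

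Fix a rational $d\in(0,1)$ and an integer $\ell$ with $d\ell$ integral. Let $\nu_\ell$ be the law of a number whose binary digits come in blocks of length $\ell$. In each block, the first $d\ell$ digits are independent and fair, and the rest are zero. This measure has dimension $d$.

Its product with a uniform plane is a stack of walls of dimension $2+d$. Its product with a uniform line and a point mass is a planar array of filaments of dimension $1+d$. If $p$ is the one-dimensional analogue of $g$ for $\nu_\ell$, the leading amplitudes are $\mathbb E|p|$ and $\sqrt{\pi/2}\,\mathbb E|p|$, respectively.

At the scales of the free digits $\nu_\ell$ looks uniform, so $\mathbb E|p|$ is close to zero. At the other scales it looks like isolated points, so $\mathbb E|p|$ is close to $\sqrt{2/\pi}$. The errors decay exponentially with the number of digits from the nearest transition. Therefore

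$$
\overline{\mathbb E|p|}=\sqrt{2/\pi}\,(1-d)+O(1/\ell),
$$

which approaches the lower bounds of Theorem 3.

For each finite $\ell$, however, the inequality is strict. In one dimension, (3.6) is an exact identity with right side $\mathbb E[\Psi'(p)\operatorname{Var}(Z\mid Y)]$, and $\overline{\mathbb Ep^2}=1-d$. After magnification by a power of $2^\ell$, each piece of $\nu_\ell$ and its surroundings form a measure

$$
\sum_{k\in A}\nu_\ell(\cdot-k),\qquad 0\in A\subset\mathbb Z,
$$

smoothed at a scale in $[2^{-\ell},1]$. This family is compact. The contribution of $[0,1]$ to the right side is continuous on it. It is also positive, because the variance is positive and the analytic density is not constant. It is thus bounded away from zero. Hence the amplitude takes infinitely many values at fixed dimension.

## 4. Conclusions and outlook

When the Kaplan–Yorke dimension is the dimension of the clusters and $\lambda_2>\lambda_3$, it also fixes their small-scale type. Clusters with $2\le D<3$ are stacks of walls. Clusters with $1\le D<2$ are parallel filaments with strictly positive integrated mean curvature. These filaments are locally coplanar, a feature that the dimension alone does not suggest.

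This turns the picture that Calzavarini *et al.* (2008) inferred from selected simulations into a theorem with explicit bounds for the whole range $1\le D<3$. It also supplies scaling laws beyond the volume for points decorated with Gaussians, together with a sample size sufficient to observe them. At equal $D$, the small-scale differences visible to these functionals are differences of amplitude.

The result has definite limits. It concerns averages over $\log r$ as $r\to0$ and Gaussian decoration, so it makes no claim about unions of hard balls at radii near the Kolmogorov length. It does not compute $D(\beta,St)$, and the constants $C,\alpha$ are not optimized.

Nor do we prove that $\delta=0$ for Navier–Stokes turbulence; the theorem holds for any $\delta$ and bounds its effect. The proofs apply unchanged when the phase space is the box itself, as for particles carried by a compressible velocity field. For independent random maps that satisfy (1.2) and the non-degeneracy hypotheses of Ledrappier & Young (1988), $\delta=0$ is known, and the error term is then absent.

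The formulas (3.2) require only two derivatives of the smoothed density, with no triangulation of surfaces. They can be evaluated on simulated or tracked particles. A direct test would be to follow bubbles through $D=2$ by varying $St$: the small-scale mean curvature should vanish on one side and be at least $(2-D)/(6\pi)$ on the other.
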